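\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}_2^1}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Graphs of small average degree and the generic rigidity matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No combinatorial description of the generic $d$-dimensional rigidity matroid is known when $d\geq 3$. For $d=3$, Whiteley conjectured that it equals the $C_2^1$-cofactor matroid, which does have such a description. Monks and Nixon characterised independence for 5-regular graphs. We prove that the two matroids agree on every graph of maximum average degree less than $16/3$, with no bound on the individual degrees. The same statement with any larger constant would imply the whole conjecture. We also prove that a 3-dimensional circuit on $n$ vertices has at least $(8n-10)/3$ edges, which is sharp. For every $d\geq 3$ we characterise independence for graphs of maximum average degree at most $d+2$. In particular, when $d\geq4$, the only connected graph of maximum degree at most $d+2$ that satisfies Maxwell's count and is dependent is $K_{d+2,d+2}$.
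\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a point $p_v\in\R^d$ for each $v\in V$. It is \emph{generic} if the coordinates of these points are algebraically independent over $\Q$. An (infinitesimal) \emph{motion} of $(G,p)$ is a map $q:V\to\R^d$ such that
\[
(p_u-p_v)\cdot(q_u-q_v)=0\quad\text{for all }uv\in E.
\]
The matrix of this linear system is the \emph{rigidity matrix}. For generic $p$, its rank decides whether the framework is rigid \cite{AR}, and its row matroid does not depend on $p$. This matroid on $E$ is the \emph{generic $d$-dimensional rigidity matroid} $\cR_d(G)$. We call $G$ \emph{$\cR_d$-independent}, or an \emph{$\cR_d$-circuit}, when $E$ is independent, or a circuit, in it.

Write $i(X)$ for the number of edges with both ends in $X\subseteq V$. The graph $G$ is \emph{$d$-sparse} if $i(X)\leq d|X|-\binom{d+1}{2}$ whenever $|X|\geq d$. Maxwell \cite{Max} observed that $\cR_d$-independent graphs are $d$-sparse. The converse holds for $d\leq 2$ \cite{Laman,PG}. It fails for $d\geq 3$, where characterising independence is a long-standing problem. The converse is, however, known for two families of graphs of small degree.

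\begin{theorem}[Jackson and Jord\'an {\cite[Theorem 3.5]{JJ}}]\label{thm:JJ}
A connected $d$-sparse graph with maximum degree at most $d+2$ that is not $(d+2)$-regular is $\cR_d$-independent.
\end{theorem}

\begin{theorem}[Monks and Nixon \cite{MN}]\label{thm:MN}
Every $5$-regular $3$-sparse graph is $\cR_3$-independent.
\end{theorem}

Without a bound on the degrees, Jackson and Jord\'an \cite[Theorem 5.1]{JJ} showed that $G$ is $\cR_3$-independent if $i(X)\leq(5|X|-7)/2$ whenever $|X|\geq2$. Monks and Nixon asked which graphs with $i(X)\leq 5|X|/2$ are $\cR_3$-independent. They also asked whether Theorem \ref{thm:MN} extends to $(d+2)$-regular graphs in $\R^d$ with finitely many exceptions. Some exception is needed, since $K_{d+2,d+2}$ is an $\cR_d$-circuit for $d\geq 3$ \cite{BR} and is $d$-sparse for $d\geq4$. We answer both questions.

Maxwell's count is too weak for the first question, so we use a condition of Clinch, Jackson and Tanigawa. A sequence of copies of $K_{d+2}$ is \emph{proper} if each copy has an edge that is in none of the earlier copies. We say that $G$ is \emph{$K_{d+2}$-sparse} if, for every proper sequence of $t$ copies of $K_{d+2}$ in the complete graph on $V$, the union $U$ of the copies contains at least $t$ non-edges of $G$. As $K_{d+2}$ is an $\cR_d$-circuit, the rank of $U$ is at most $|E(U)|-t$. This gives the following.

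\begin{lemma}\label{lem:nec}
Every $\cR_d$-independent graph is $K_{d+2}$-sparse.
\end{lemma}

The rank formula of \cite{CJT} shows that $G$ is $K_5$-sparse if and only if it is independent in the generic cofactor matroid $\cC$ of spline theory. Whiteley's conjecture that $\cR_3=\cC$ \cite[Conjecture 10.3.2]{W} is therefore the converse of Lemma \ref{lem:nec} for $d=3$. It was recently shown to be equivalent to a conjecture of Dress \cite{JJV}, and it remains open. (For sparse \emph{random} graphs the threshold for independence has been determined by Peled \cite{Peled}.) Our main result proves the conjecture for all graphs of maximum average degree less than $16/3$.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ satisfy $i(X)<\frac83|X|$ for all non-empty $X\subseteq V$. Then $G$ is $\cR_3$-independent if and only if $G$ is $K_5$-sparse. Consequently $\cR_3(G)=\cC(G)$.
\end{theorem}

Proposition \ref{prop:barrier} shows that the constant $8/3$ cannot be increased without proving Whiteley's conjecture for all graphs. In arbitrary dimension we obtain the next two results. The corollary contains Theorem \ref{thm:MN}, since $K_{5,5}$ is not 3-sparse.

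\begin{theorem}\label{thm:alld}
Let $d\geq3$ and let $G=(V,E)$ satisfy $i(X)\leq\frac{d+2}{2}|X|$ for all $X\subseteq V$. Then $G$ is $\cR_d$-independent if and only if $G$ is $K_{d+2}$-sparse and has no subgraph isomorphic to $K_{d+2,d+2}$.
\end{theorem}

\begin{corollary}\label{cor:degree}
Let $d\geq 3$ and let $G$ be connected with maximum degree at most $d+2$. Then $G$ is $\cR_d$-independent if and only if $G$ is $d$-sparse and $G\neq K_{d+2,d+2}$.
\end{corollary}

The same argument bounds the number of edges in an arbitrary circuit.

\begin{theorem}\label{thm:edges}
An $\cR_3$-circuit on $n$ vertices has at least $(8n-10)/3$ edges, and this is attained for every $n\geq5$ with $n\equiv2\pmod 3$. For $d\geq4$, an $\cR_d$-circuit on $n$ vertices has at least $(d+2)(n-1)/2$ edges.
\end{theorem}

Our proofs use neither Theorem \ref{thm:JJ} nor Theorem \ref{thm:MN}, and they need no computation. They proceed as follows. In Section \ref{sec:stress} we record the position and velocity of each vertex as one vector in $\R^{2d+2}$, so that adjacent vertices give orthogonal vectors. (Compare Raz's use of intersecting lines for $d=2$ \cite{Raz}.) Genericity forces every stress to satisfy a second order identity, and this leaves only two possible structures at a vertex of degree $d+2$ whose neighbourhood is not rigid. In Section \ref{sec:flats} we show that, when $d=3$, such vertices have many neighbours of other kinds. A discharging argument turns this into a lower bound on the rank of cyclic flats. As in \cite{CJT}, proper sequences are then built by deleting simplicial vertices from cyclic flats. The rank bound shows that this process can only get stuck in a dense flat. The theorems are deduced in Section \ref{sec:proof}.

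\section{Stresses and motions}\label{sec:stress}

From now on $d\geq3$, the map $p$ is generic, and $r$ and $\cl$ denote rank and closure in $\cR_d$. We ignore isolated vertices and identify a graph with its edge set. We write $N_G(v)$ for the set of neighbours of $v$, $d_G(v)$ for its degree, and $N_G[v]=N_G(v)\cup\{v\}$. A vertex is \emph{simplicial} if its neighbours form a clique. A graph is a \emph{flat} if it equals its closure, and \emph{cyclic} if it is a (possibly empty) union of circuits. It is \emph{$\cR_d$-connected} if it has at least two edges and any two of them lie in a common circuit. The word \emph{connected} alone has its usual meaning for graphs.

We use the following standard facts freely; see \cite{W}. Adding a vertex of degree at most $d$ preserves independence, so all degrees in a cyclic graph are at least $d+1$. Deleting a simplicial vertex of degree at least $d$ lowers the rank by exactly $d$. Each edge of $\cl(G)$ has both ends in one connected component of $G$.

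A \emph{stress} of $G$ is a map $\omega:E\to\R$ with $\sum_{u\in N_G(v)}\omega_{uv}(p_u-p_v)=0$ for every $v$. Its \emph{stress matrix} is the symmetric matrix $\Omega$ with $\Omega_{uv}=-\omega_{uv}$ on edges, $\Omega_{uv}=0$ on non-edges, and zero row sums. The cyclic graphs are exactly those with a nowhere zero stress. The next lemma is well known.

\begin{lemma}\label{lem:cut}
Let $\omega$ be a stress of the edge-disjoint union of $G_1$ and $G_2$, and let $S=V(G_1)\cap V(G_2)$. If $|S|\leq1$ then $\omega|_{G_1}$ is a stress of $G_1$. If $S=\{a,b\}$ then $\omega|_{G_1}$ becomes a stress of $G_1+ab$ after adding a suitable number on $ab$.
\end{lemma}

\begin{proof}
The forces $\sum_{u\in N_{G_1}(v)}\omega_{uv}(p_u-p_v)$ have zero sum and zero moment, and they vanish for $v\notin S$. So they all vanish in the first case, and they are opposite multiples of $p_a-p_b$ in the second.
\end{proof}

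\subsection{A second order identity}

Give $\R^{d+1}\times\R^{d+1}$ the non-degenerate symmetric form $\ip{(x,\xi)}{(x',\xi')}=x\cdot\xi'+x'\cdot\xi$. A vector or subspace is \emph{isotropic} if it is orthogonal to itself. Isotropic subspaces have dimension at most $d+1$, and those of dimension $d+1$ are called \emph{Lagrangians}. For a matrix $T$, the orthogonal complement of $\{(x,Tx):x\in\R^{d+1}\}$ is $\{(x,-T^{\top}x):x\in\R^{d+1}\}$.

Given $q:V\to\R^d$, put
\[
x_v=(1,p_v),\qquad \xi_v=(-p_v\cdot q_v,\;q_v),\qquad y_v=(x_v,\xi_v).
\]
Then $\ip{y_u}{y_v}=-(p_u-p_v)\cdot(q_u-q_v)$. So each $y_v$ is isotropic, and $q$ is a motion exactly when $y_u\perp y_v$ for all edges $uv$. Every isotropic vector with first coordinate 1 arises in this way from some position and velocity. Any $d+1$ of the $x_v$ are linearly independent, and hence so are any $d+1$ of the $y_v$.

Part (a) of the next lemma is the infinitesimal form of a theorem of Connelly \cite{Con}; see also \cite{Gar}.

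\begin{lemma}\label{lem:second}
Let $q$ be a motion and $\Omega$ a stress matrix of $(G,p)$. Call $\delta:V\to\R^{2d+2}$ \emph{tangent} if $\ip{\delta_u}{y_v}+\ip{y_u}{\delta_v}=0$ whenever $\Omega_{uv}\neq0$, including when $u=v$. Then:
\begin{enumerate}[(a)]
\item $\sum_u\Omega_{uv}y_u=0$ for every $v\in V$;
\item $\sum_{u,v}\Omega_{uv}\ip{\delta_u}{\delta'_v}=0$ for all tangent $\delta,\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x':V\to\R^{d+1}$, let $A(x')$ be the linear map sending $\xi':V\to\R^{d+1}$ to the list of numbers $x'_u\cdot\xi'_v+x'_v\cdot\xi'_u$ over all pairs with $\Omega_{uv}\neq0$. (This is the completion matrix of \cite{SC}.) Its rank is unchanged when each $x'_v$ is multiplied by a non-zero scalar. Suitable scalars make the coordinates of $x$ algebraically independent. Hence the rank is maximal at $x$, and so constant near $x$. Thus, for any $\dot x$, every element of $\ker A(x)$ extends to a smooth choice of elements of $\ker A(x+t\dot x)$ for small $t$.

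Extend $\xi$ to such a curve $\xi(t)$ and put $y(t)=(x+t\dot x,\xi(t))$. Then
\begin{equation}\label{eq:curve}
\sum_{u,v}\Omega_{uv}\ip{y_u(t)}{y_v(t)}=0.
\end{equation}
Differentiating at $t=0$ and using $\sum_u\Omega_{uv}x_u=0$ gives $\sum_v\dot x_v\cdot\sum_u\Omega_{uv}\xi_u=0$. Since $\dot x$ is arbitrary, (a) follows.

Now let $\delta=(\dot x,\eta)$ be tangent. As $\dot y(0)$ is also tangent, $\eta-\dot\xi(0)\in\ker A(x)$. Extend this vector to a curve $\zeta(t)$ as above and replace $\xi(t)$ by $\xi(t)+t\zeta(t)$, so that $\dot y(0)=\delta$. Differentiate \eqref{eq:curve} twice at $t=0$. The terms involving $\ddot y(0)$ vanish by (a), leaving $\sum_{u,v}\Omega_{uv}\ip{\delta_u}{\delta_v}=0$. The tangent maps form a vector space, so (b) follows by polarisation.
\end{proof}

\subsection{Vertices of small degree}\label{sub:local}

In this subsection $H$ is a non-empty cyclic graph, $F=\cl(H)$, and $\Omega$ is the matrix of a nowhere zero stress of $H$. Simplicial means simplicial in $F$.

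By Cramer's rule there are rational maps $q^1,\dots,q^k$ over $\Q$ whose values at $p'$ form a basis of the motions of $(F,p')$ for all $p'$ near $p$. Fix $q=\sum t_iq^i(p)$, where the $t_i$ are algebraically independent over $\Q(p)$, and define $y$ from $q$. This choice has two consequences.
\begin{enumerate}[(G1)]
\item A subspace defined over $\Q(p)$ that contains $q$ contains every motion of $(F,p)$. In particular, for distinct $u,v$ we have $y_u\perp y_v$ if and only if $uv\in F$.
\item A polynomial over $\Q$ that vanishes at $(p,q)$ vanishes at $(p',q')$ whenever $p'$ is near $p$ and $q'$ is a motion of $(F,p')$.
\end{enumerate}
We say that a subspace contains the vertex $v$ if it contains $y_v$. Put
\[
Y_v=\spn\{y_u:u\in N_F[v]\},\qquad Z_v=Y_v^\perp,\qquad W_v=\spn\{y_u:\Omega_{uv}\neq0\}.
\]
Note that $y_v\in Z_v$ and $W_v\subseteq Y_v$.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}[(a)]
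\item $Y_v$ is spanned by $\{y_u:u\in N_H[v]\}$.
\item $d+1\leq\dim Y_v\leq d_H(v)$, and $\dim Y_v=d+1$ if and only if $v$ is simplicial.
\item If $\Omega_{uv}\neq0$, where possibly $u=v$, then $Z_u\subseteq W_u^\perp\subseteq W_v\subseteq Y_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $vw\in F\setminus H$ then $H+vw$ has a stress that is non-zero on $vw$. Apply Lemma \ref{lem:second}(a) to this stress at $v$.

(b) The lower bound holds as $d_H(v)\geq d+1$. The upper bound follows from (a) and Lemma \ref{lem:second}(a). If $v$ is simplicial then $Y_v$ is isotropic, so it has dimension $d+1$.

Conversely, suppose that $\dim Y_v=d+1$ and $v$ is not simplicial. Then $Y_v=\{(x,Tx)\}$ for some matrix $T$, and by (G1) some $u\in N_F(v)$ has $(T+T^\top)x_u\neq0$. The vector $z=(x_u,-T^\top x_u)$ is isotropic and lies in $Z_v\setminus Y_v$. Replace $y_v$ by $(y_v+\varepsilon z)/(1+\varepsilon)$ for a small $\varepsilon\ne0$. The new vector is isotropic and orthogonal to $y_w$ for all $w\in N_F(v)$, so we obtain a motion of a nearby framework $(F,p')$. The vectors of $N_F[v]$ now span a space of dimension $d+2$. This contradicts (G2), applied to the minors of order $d+2$.

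(c) A map supported at $u$ with value $z\in W_u^\perp$ is tangent, as is a map supported at $v$ with value $z'\in W_v^\perp$. Lemma \ref{lem:second}(b) gives $\ip{z}{z'}=0$. Hence $W_u^\perp\subseteq W_v$.
\end{proof}

Call $v$ \emph{split} if $\dim Y_v=d+2$ and $Z_v$ is isotropic. The second condition holds whenever $Y_v$ contains a Lagrangian $L$, because then $Z_v\subseteq L^\perp=L$.

\begin{lemma}\label{lem:split}
Let $v$ be split. Then $Y_v$ contains exactly two Lagrangians, and they can be labelled $L_v$ and $O_v$ so that:
\begin{enumerate}[(a)]
\item $L_v\cap O_v=Z_v$, every isotropic subspace of $Y_v$ lies in $L_v$ or in $O_v$, and no vector of $L_v\setminus Z_v$ is orthogonal to a vector of $O_v\setminus Z_v$;
\item $O_v$ contains at most $d$ vertices;
\item at least two vertices of $N_H(v)$ lie in $O_v\setminus Z_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_v\subseteq Y_v$ and $\dim Z_v=d$. The plane $Y_v/Z_v$ is non-degenerate and is spanned by isotropic vectors. So it has exactly two isotropic lines, and these are not orthogonal. Their preimages satisfy (a).

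A Lagrangian containing $d+1$ vertices has the form $\{(x,Tx)\}$ with $T$ skew-symmetric. Skew-symmetric matrices have even rank, so two such Lagrangians cannot meet in dimension $d$. This gives (b).

By Lemma \ref{lem:spaces}(a), some vertex of $N_H(v)$ lies outside $L_v$. The relation $\sum_u\Omega_{uv}y_u=0$ shows that it is not the only one, and (c) follows.
\end{proof}

Call $v$ a \emph{quadric vertex} if $d_H(v)=d+2$ and $v$ is neither simplicial nor split.

\begin{lemma}\label{lem:quadric}
Let $v$ be a quadric vertex. Then $\dim W_v=d+1$, and $W_v$ has no isotropic subspace of dimension $d$. No $u\in N_H(v)$ is split, and if $u\in N_H(v)$ is a quadric vertex then $W_u=W_v^\perp$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spaces}(b), $\dim Y_v=d+2$. If $\Omega_{vv}\neq0$ then Lemma \ref{lem:spaces}(c) gives $Z_v\subseteq Y_v$, and $v$ is split. So $\Omega_{vv}=0$, and $W_v$ is spanned by the $d+2$ dependent vectors $y_u$ with $u\in N_H(v)$. Thus $\dim W_v=d+1$ and $y_v\notin W_v$. An isotropic subspace of $W_v$ of dimension $d$ would, together with $y_v$, span a Lagrangian in $Y_v$, and again $v$ would be split. The last two assertions follow from $Z_u\subseteq W_u^\perp\subseteq W_v$.
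\end{proof}

Call $v$ \emph{thin} if $\dim Y_v=d_H(v)$. Equivalently, row $v$ of $\Omega$ is, up to a scalar, the only linear relation among the vectors of $N_H[v]$. Every non-simplicial vertex with $d_H(v)=d+2$ is thin.

\begin{lemma}\label{lem:triangle}
Let $\Delta$ be the vertex set of a triangle of $H$ whose vertices are thin. Then there are vectors $\delta_i$, for $i\in \Delta$, and a skew-symmetric matrix $(\theta_{ij})_{i,j\in \Delta}$ with non-zero off-diagonal entries, such that:
\begin{enumerate}[(a)]
\item $\ip{\delta_i}{y_j}=\theta_{ij}$ for $j\in \Delta$, and $\ip{\delta_i}{y_j}=0$ for $j\in N_F(i)\setminus \Delta$;
\item $\sum_{i\in \Delta}\Omega_{ai}\ip{\delta_i}{z}=0$ for every vertex $a$ and every $z\in Z_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the triangle cyclically and put $\theta_{ij}=-\theta_{ji}=1/\Omega_{ij}$ for each arc $ij$. Then $\sum_{j\in \Delta}\Omega_{ij}\theta_{ij}=0$ for each $i\in\Delta$. Since $i$ is thin, some $\delta_i$ satisfies (a) for all $j\in N_H[i]$. Set $\delta_v=0$ for $v\notin \Delta$. Then $\ip{\delta_u}{y_v}+\ip{y_u}{\delta_v}=0$ whenever $u=v$ or $uv\in H$, so $\delta$ is tangent. Lemma \ref{lem:second}(b), with $\delta'$ supported at $a$ and $\delta'_a=z$, gives (b).

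Finally let $ij\in F\setminus H$ with $i\in \Delta$, so that $j\notin \Delta$. Take a stress matrix $\Omega'$ of $H+ij$ with $\Omega'_{ij}\neq0$. By Lemma \ref{lem:second}(a), $\sum_{u,v}\Omega'_{uv}(\ip{\delta_u}{y_v}+\ip{y_u}{\delta_v})=0$. Only the pair $ij$ can contribute to this sum, so $\ip{\delta_i}{y_j}=0$.
\end{proof}

\section{Cyclic flats}\label{sec:flats}

\subsection{Vertices of degree five in three dimensions}

We keep the notation of Subsection \ref{sub:local} and take $d=3$. A vertex is \emph{covered} if it lies in a copy of $K_5$ in $F$. It is \emph{bad} if it is not covered and has degree 5 in $H$. Simplicial vertices are covered, so a bad vertex is either split or a quadric vertex.

\begin{lemma}\label{lem:qq}
If $d=3$ and $v$ is a quadric vertex, then no vertex of $N_H(v)$ is split or bad.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quadric} it suffices to rule out a quadric vertex $u\in N_H(v)$. For such a vertex, $W_v=\{(x,Tx)\}$ and $W_u=\{(x,-T^\top x)\}$ for some $T$ that is not skew-symmetric. The non-zero quadratic form $x\cdot Tx$ vanishes at $x_w$ for all $w\in N_H(u)\cup N_H(v)$. Ten generic points do not lie on a quadric surface, so $u$ and $v$ have a common neighbour $c$ in $H$, and $y_c\in W_v\cap W_v^\perp$.

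If $c'$ were a second common neighbour then $y_c,y_{c'},y_u$ would span an isotropic subspace of $W_v$, contrary to Lemma \ref{lem:quadric}. So $|N_H(u)\cup N_H(v)|=9$. As $(T+T^\top)x_c=0$, the quadric is a cone with apex $p_c$. Projecting from $p_c$ puts eight generic points of a plane on a conic, a contradiction.
\end{proof}

\begin{lemma}\label{lem:k4}
Let $d=3$ and let $v$ be bad and split. Then $L_v$ contains exactly four vertices, namely $v$ and three vertices of $N_H(v)$. At most one of these three is bad. If one is, then one of the other two is covered or has degree at least $7$ in $H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, the vertices in $O_v$ are $v$ and two vertices $a_v,b_v\in N_H(v)$ outside $Z_v$. The other three vertices of $N_H(v)$ lie in $L_v\setminus Z_v$. The vertices in $L_v$ form a clique $K$ of $F$, so $|K|=4$.

Write $K=\{u,v,w,w'\}$ and suppose that $u$ is bad. By Lemma \ref{lem:quadric}, $u$ is split. The Lagrangian $L_v$ lies in $Y_u$ and contains four vertices, so $L_u=L_v$. Thus $u$ and $v$ are each joined in $H$ to the rest of $K$. By Lemma \ref{lem:split}(a), $u$ is adjacent to neither $a_v$ nor $b_v$. Hence $\{a_u,b_u\}$, $\{a_v,b_v\}$ and $K$ are pairwise disjoint.

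\begin{claim}\label{cl:rows}
If $w$ is not covered and $d_H(w)\leq6$, then rows $u$ and $v$ of $\Omega$ are proportional on the columns $\Delta=\{u,v,w\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rows}]
Suppose that $w$ is not thin. Then $d_H(w)=6$ and $\dim Y_w=5$. Since $L_v\subseteq Y_w$, the vertex $w$ is split with $L_w=L_v$. But then $w$ has at most three neighbours in $L_w$ and two in $O_w$, a contradiction.

So Lemma \ref{lem:triangle} applies to $\Delta$. For $a\in\{u,v\}$, the functional $z\mapsto\sum_{i\in \Delta}\Omega_{ai}\ip{\delta_i}{z}$ vanishes on $Z_a$ and on $y_{w'}$, and these span $L_v$. Evaluating it at $y_j$ gives $\sum_{i\in \Delta}\Omega_{ai}\theta_{ij}=0$ for all $j\in \Delta$. The kernel of $\theta$ is 1-dimensional, and the claim follows.
\end{proof}

Suppose that $w$ is bad. Then $u,v,w$ play symmetric roles, so all three rows are non-zero and proportional on $\Delta$. Let $g=\sum_{i\in \Delta}\Omega_{ui}x_i$. For each $j\in\Delta$, the relation $\sum_i\Omega_{ji}x_i=0$ gives $g\in\spn\{x_{w'},x_{a_j},x_{b_j}\}$. The seven vertices appearing here are distinct, so by genericity these three subspaces meet only in $\spn\{x_{w'}\}$. This contradicts the linear independence of $\{x_i:i\in K\}$. Hence $w$ is not bad, and similarly neither is $w'$.

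Finally suppose that Claim \ref{cl:rows} applies to both $w$ and $w'$. Since $\Omega_{uv}\neq0$, the two constants of proportionality agree, so rows $u$ and $v$ are proportional on all of $K$. Subtracting the corresponding relations gives a non-trivial linear relation among $x_{a_u},x_{b_u},x_{a_v},x_{b_v}$, which is impossible.
\end{proof}

\subsection{A lower bound on the rank}

For the rest of this section we fix $\beta$, where either $\beta=(d+2)/2$, or $d=3$ and $\beta=8/3$. For a vertex $v$ of a cyclic flat $F$, let $\mu_F(v)=(d+1)/2$ if $v$ is simplicial in $F$ and let $\mu_F(v)=\beta$ otherwise. Put $\mu_F(v)=0$ for $v\notin V(F)$.

\begin{proposition}\label{prop:rank}
Every non-empty connected cyclic flat $F$ satisfies $r(F)+1\geq\sum_{v}\mu_F(v)$.
\end{proposition}

\begin{proof}
We use induction on $|F|$. Let $F'$ be a maximal cyclic flat properly contained in $F$, possibly empty, and let $F_1,\dots,F_m$ be its connected components. Each $F_i$ is a cyclic flat. Since $F$ is cyclic, the contracted matroid $\cR_d(F)/F'$ has a circuit $C$. If some copy of $K_{d+2}$ in $F$ is not contained in $F'$, we choose $C$ inside that copy. As $F'$ is a flat, $|C|\geq2$.

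The graph $H=F'\cup C$ is cyclic, so $\cl(H)=F$ by the maximality of $F'$. Hence $H$ is connected and $r(F)+1=r(F')+|C|$. We apply the notation and results of Subsection \ref{sub:local} to $H$. Give each vertex $v$ the \emph{charge}
\[
\tfrac12d_C(v)+\mu_{F'}(v)-\mu_F(v).
\]
By induction $r(F')+m\geq\sum_v\mu_{F'}(v)$. It therefore suffices to show that the total charge is at least $m$.

Call $v$ \emph{old} if $v\in V(F')$ and \emph{new} otherwise. An old vertex is \emph{promoted} if it is simplicial in $F'$ but not in $F$. The charge of an old vertex is at least $d_C(v)/2-2/3$, and it is at least $d_C(v)/2$ unless $v$ is promoted.

\begin{claim}\label{cl:promoted}
A promoted vertex $v$ has $d_C(v)\geq2$. If equality holds, then $v$ is split and both vertices of $N_C(v)$ lie in $O_v\setminus Z_v$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:promoted}]
The clique $N_{F'}[v]$ has at least $d+2$ vertices and spans a Lagrangian $L\subsetneq Y_v$. By Lemma \ref{lem:spaces}(a), the vectors of $N_C(v)$ span $Y_v/L$. In this quotient they satisfy the relation given by row $v$ of $\Omega$, in which all their coefficients are non-zero. So there are at least two of them. If there are exactly two, then neither lies in $L$ and $\dim Y_v=d+2$. Hence $v$ is split, and $L=L_v$ by Lemma \ref{lem:split}(b).
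\end{proof}

We now distinguish two cases. Charge is moved only in the second.

\medskip\noindent\textbf{Case 1. $\beta=(d+2)/2$, or some copy of $K_{d+2}$ in $F$ is not contained in $F'$.}

\smallskip
A new vertex $v$ has $d_C(v)=d_H(v)\geq d+1$. By Lemma \ref{lem:spaces}(b), $d_C(v)\geq d+2$ unless $v$ is simplicial in $F$. If $\beta=8/3$ then $C$ lies in a copy of $K_5$, so all new vertices are simplicial. Thus every new vertex has non-negative charge.

\medskip\noindent\textbf{Case 2. $d=3$, $\beta=8/3$, and every copy of $K_5$ in $F$ is contained in $F'$.}

\smallskip
No new vertex is covered. So new vertices have degree at least 5 in $H$, and those of degree 5 are bad and have charge $-1/6$. Whenever $uv\in C$ and $v$ is new of degree 5, let $u$ send to $v$:
\begin{itemize}
\item nothing, if $u$ is new of degree 5, or promoted with $d_C(u)=2$;
\item $1/18$, if $u$ is new of degree 6;
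\item $1/9$ otherwise.
\end{itemize}
A new vertex of degree 6 keeps at least $1/3-6/18=0$, and one of degree $k\geq7$ keeps at least $7k/18-8/3>0$.

Let $v$ be new of degree 5. If $v$ is a quadric vertex then it receives at least $5/18$, by Lemma \ref{lem:qq} and Claim \ref{cl:promoted}. Suppose that $v$ is split, and let $u$ be one of its three neighbours in $L_v$. If $u$ were promoted with $d_C(u)=2$, then the Lagrangian $L_v\subseteq Y_u$ would contain $y_v\in O_u\setminus Z_u$ and so would equal $O_u$. This is impossible, since $L_v$ contains four vertices. Hence $u$ sends at least $1/18$ unless it is bad, and it sends $1/9$ if it is covered or has degree at least 7. By Lemma \ref{lem:k4}, $v$ receives at least $3/18$ or at least $1/18+1/9$, and both amounts equal $1/6$. So every new vertex finishes with non-negative charge.

\medskip
We treat the old vertices in both cases together. Put $k_0=4$ in Case 1 and $k_0=5$ in Case 2. An old vertex $v$ keeps $1/2$ for each incident edge of $C$ if it sends nothing, and at least $7/18$ otherwise. It loses at most $2/3$ if it is promoted. Using Claim \ref{cl:promoted}, its final charge is therefore non-negative, and is at least
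\begin{equation}\label{eq:old}
\tfrac13\ \text{ if }d_C(v)\geq1,\qquad \tfrac23\ \text{ if }d_C(v)\geq k_0-1,\qquad 1\ \text{ if }d_C(v)\geq k_0.
\end{equation}

\begin{claim}\label{cl:comp}
For each $i$, the final charges on $V(F_i)$ sum to at least 1.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:comp}]
Let $S=V(F_i)\cap V(C)$. By \eqref{eq:old} we may assume that $|S|\leq2$. Since $H$ is connected and $|C|\geq2$, some $a\in S$ is incident with an edge $e\in C$ whose other end is not in $S$. Apply Lemma \ref{lem:cut} to the nowhere zero stress of $H$, with $G_1=H\setminus F_i$ and $G_2=F_i$. The support of the resulting stress is a cyclic graph $H'$. It contains $e$, and it differs from $H\setminus F_i$ at most in an edge joining the two vertices of $S$. In particular $H'\subseteq F$ and $d_{H'}(a)\geq d+1\geq4$.

Suppose that we are in Case 2 and $d_{H'}(a)=4$. Lemma \ref{lem:spaces}(b), applied to $H'$, shows that $a$ is simplicial in $\cl(H')$. Then $e$ lies in a copy of $K_5$ in $F$, contrary to the assumption of Case 2. So $d_{H'}(a)\geq k_0$ in both cases. Hence $d_C(a)\geq k_0$ if $|S|=1$, and $d_C(a)\geq k_0-1$ if $|S|=2$. The claim follows from \eqref{eq:old}.
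\end{proof}

The total charge is thus at least $m$, as required.
\end{proof}

\subsection{Deleting simplicial vertices}

Call a flat $F$ \emph{tame} if it contains a proper sequence of $|F|-r(F)$ copies of $K_{d+2}$. Put $s(F)=\beta|V(F)|-r(F)$ and $\kappa=s(K_{d+2})$. If $\beta=8/3$ then $\kappa=13/3=2\beta-1$. If $\beta=(d+2)/2$ then $\kappa=(d+4)/2<2\beta-1$.

\begin{proposition}\label{prop:tame}
Let $F$ be an $\cR_d$-connected flat. Then:
\begin{enumerate}[(a)]
\item $s(F)\leq\kappa$;
\item if $F$ is not tame then $s(F)\leq1$;
\item if $F$ is not tame, $F$ has a simplicial vertex and $\beta=(d+2)/2$, then $s(F)<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|V(F)|$. If $F$ has no simplicial vertex then Proposition \ref{prop:rank} gives $s(F)\leq1<\kappa$. So let $v$ be simplicial and let $K$ be the complete graph on $N_F[v]$. Then $F-v$ is a flat of rank $r(F)-d$. Each component of the matroid $\cR_d(F-v)$ is a single edge or an $\cR_d$-connected flat. Let $F_1,\dots,F_m$ be those of the second kind.

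If every $F_i$ is tame then so is $F$. To see this, concatenate their sequences and append $d_F(v)-d$ copies of $K_{d+2}$, each consisting of $v$, a fixed set of $d$ of its neighbours, and one further neighbour.

Every component $A$ of $\cR_d(F-v)$ shares an edge with $K$. Otherwise $v$ is simplicial in $F\setminus A$, and
\[
r(F)=r(A)+r((F-v)\setminus A)+d=r(A)+r(F\setminus A),
\]
which contradicts the $\cR_d$-connectivity of $F$.

Suppose that $|V(K)|\geq d+3$. Then $K-v$ is $\cR_d$-connected, and hence so is $F-v$. Since $s(F)=s(F-v)+\beta-d<s(F-v)$, all three statements follow by induction.

Now suppose that $|V(K)|=d+2$, and let $F_i$ share $n_i$ vertices and $e_i$ edges with $K$. Then $2\leq n_i\leq d+1$, so
\[
e_i-1\leq\tfrac12(n_i+1)(n_i-2)\leq\beta(n_i-2).
\]
The single-edge components all lie in $K$. Hence $r(F)=r(K)+\sum_i(r(F_i)-e_i)$ and $|V(F)|\leq d+2+\sum_i(|V(F_i)|-n_i)$. It follows that
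\[
s(F)\leq\kappa+\sum_{i=1}^m\bigl(s(F_i)-\beta n_i+e_i\bigr)\leq\kappa+\sum_{i=1}^m\bigl(s(F_i)-(2\beta-1)\bigr).
\]
By induction no term of the last sum is positive, which proves (a). If $F$ is not tame then some $F_i$ is not tame, and so $s(F)\leq\kappa+1-(2\beta-1)$. This proves (b) and (c).
\end{proof}

\section{Main results}\label{sec:proof}

We first deal with the case of equality in Theorem \ref{thm:alld}. We then prove the theorems and discuss the constant $8/3$.

\subsection{Regular circuits}

\begin{proposition}\label{prop:regular}
Let $G$ be a $(d+2)$-regular $\cR_d$-circuit whose closure $F$ has no simplicial vertex. Then $G=K_{d+2,d+2}$.
\end{proposition}

\begin{proof}
We use Subsection \ref{sub:local} with $H=G$, and put $n=|V(G)|$. Every vertex is thin. Since $G$ is connected, Lemma \ref{lem:quadric} leaves two cases.

\medskip\noindent\textbf{Case 1. Every vertex is a quadric vertex.}

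\smallskip
For each edge $uv$ we have $W_u=W_v^\perp\neq W_v$. So $G$ has a bipartition $(A,B)$, and there is a matrix $T$, not skew-symmetric, with
\begin{equation}\label{eq:bip}
\xi_a=Tx_a\ \ (a\in A),\qquad \xi_b=-T^\top x_b\ \ (b\in B),\qquad x_v\cdot Tx_v=0\ \ (v\in A\cup B).
\end{equation}
Generic points impose independent conditions on quadratic forms for as long as some non-zero form vanishes on all of them. Hence the matrices satisfying the last condition in \eqref{eq:bip} form a space of dimension $(d+1)^2-n$. The maps $q$ for which \eqref{eq:bip} has a solution $T$ form a subspace defined over $\Q(p)$, of at most this dimension. By (G1) it contains every motion, so
\[
dn-\Bigl(\frac{(d+2)n}{2}-1\Bigr)\leq(d+1)^2-n.
\]
This gives $n\leq2d+4$. As $G$ is bipartite and $(d+2)$-regular, $G=K_{d+2,d+2}$.

\medskip\noindent\textbf{Case 2. Every vertex is split.}

\smallskip
We first show that $F=G$. Suppose that $ab\in F\setminus G$, and let $\Omega'$ be a stress matrix of $G+ab$ with $\Omega'_{ab}\neq0$. For $v\notin\{a,b\}$, Lemma \ref{lem:second}(a) and thinness show that row $v$ of $\Omega'$ is $c_v$ times row $v$ of $\Omega$ for some $c_v$. By the symmetry of both matrices, $c_v$ is constant on each component of $G-\{a,b\}$. If there is only one component, with constant $c$, then $\Omega'-c\Omega$ gives a non-zero stress on the single edge $ab$, which is impossible. So $G$ is the edge-disjoint union of two non-empty graphs $G_1,G_2$ with no common vertex outside $\{a,b\}$. Both are independent, so Lemma \ref{lem:cut} shows that $G_1+ab$ and $G_2+ab$ are cyclic. Then $d_G(a)\geq2d>d+2$, a contradiction.

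Now fix a vertex $u$. By Lemma \ref{lem:split}, $u$ has a neighbour $a$ in $O_u\setminus Z_u$ and at most $d-1$ neighbours in $O_u$. So it has three neighbours $v,w,w'$ in $L_u\setminus Z_u$, none of which is adjacent to $a$. As $F=G$, the set $\Delta=\{u,v,w\}$ spans a triangle of $G$, and we may take $\delta$ and $\theta$ as in Lemma \ref{lem:triangle}. Part (b) of that lemma gives $\delta_u\perp Z_a$.

The space $Z_a$ is isotropic, contains $y_a$, and lies in $Y_u$ by Lemma \ref{lem:spaces}(c). Hence $Z_a\subseteq O_u$. If $y_u\in Z_a$ then $N_G[a]\subseteq N_G[u]\setminus\{v\}$, contrary to regularity. So $Z_a$ and $y_u$ span $O_u$, and together with $y_{w'}$ they span $Y_u$. All of these are orthogonal to $\delta_u$, which contradicts $\ip{\delta_u}{y_v}=\theta_{uv}\neq0$. Thus Case 2 cannot occur.
\end{proof}

\subsection{Proofs of the theorems}

Let $G_0$ be an $\cR_d$-circuit on $n$ vertices. Then $F=\cl(G_0)$ is an $\cR_d$-connected flat, and
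\begin{equation}\label{eq:s}
s(F)=\beta n-|G_0|+1.
\end{equation}
If $F$ is tame then it contains a proper sequence of length $|F\setminus G_0|+1$. In that case no graph containing $G_0$ is $K_{d+2}$-sparse.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Lemma \ref{lem:nec}. Suppose that $G$ is $K_5$-sparse and contains a circuit $G_0$, and take $\beta=8/3$. The closure of $G_0$ is not tame. Proposition \ref{prop:tame}(b) and \eqref{eq:s} give $|G_0|\geq\frac83|V(G_0)|$, a contradiction. The hypothesis passes to subgraphs, so $\cR_3(G)$ and $\cC(G)$ have the same independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Necessity follows from Lemma \ref{lem:nec} and the dependence of $K_{d+2,d+2}$. For sufficiency it is enough to show that every circuit $G_0\subseteq G$ whose closure $F$ is not tame is a copy of $K_{d+2,d+2}$. Take $\beta=(d+2)/2$. By \eqref{eq:s}, $s(F)\geq1$, so $F$ has no simplicial vertex by Proposition \ref{prop:tame}(c). Lemma \ref{lem:spaces}(b) shows that $G_0$ has minimum degree at least $d+2$. Its average degree is at most $d+2$, so it is $(d+2)$-regular and Proposition \ref{prop:regular} applies.
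\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Only sufficiency needs proof. Suppose that $G\neq K_{d+2,d+2}$ contains a circuit $H$. As $G$ is connected with maximum degree at most $d+2$, we have $H\neq K_{d+2,d+2}$. So $F=\cl(H)$ is tame, by the preceding proof. The union $U$ of the corresponding sequence satisfies $|U|-r(U)\geq|F|-r(F)$. Since $F$ is cyclic this forces $U=F$, so every edge of $F$ lies in a copy of $K_{d+2}$.

Suppose that $v$ is not simplicial in $F$. Then $\dim Y_v=d+2$, and a copy of $K_{d+2}$ through $v$ spans a Lagrangian in $Y_v$. So $v$ is split, and it has a neighbour $a$ in $O_v\setminus Z_v$. A copy of $K_{d+2}$ through $va$ lies in $O_v$ by Lemma \ref{lem:split}(a), contradicting Lemma \ref{lem:split}(b). Hence every vertex of the connected graph $F$ is simplicial, and $F$ is complete. Then $|H|=d|V(H)|-\binom{d+1}{2}+1$, so $G$ is not $d$-sparse.
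\end{proof}

To \emph{expand} an edge $ab$ of a graph, add a copy of $K_5$ on $a$, $b$ and three new vertices, and then delete $ab$. This is the 2-sum with $K_5$, and the following facts about it are standard.

\begin{lemma}\label{lem:expand}
Let $G'$ be obtained from $G$ by expanding an edge. In each of $\cR_3$ and $\cC$, the graph $G'$ is independent if and only if $G$ is. If $G$ is an $\cR_3$-circuit then so is $G'$.
\end{lemma}

\begin{proof}
In both matroids $K_5$ is a circuit and adding a vertex of degree at most 3 preserves independence \cite{W}. So adding the copy of $K_5$ raises the rank by $2+3+3=8$, and deleting $ab$ does not lower it. The number of edges also grows by 8. If $G$ is an $\cR_3$-circuit, then stresses of $G$ and $K_5$ that cancel on $ab$ add up to a nowhere zero stress of $G'$. This stress is unique up to a scalar, so $G'$ is a circuit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
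By Proposition \ref{prop:tame}(a) and \eqref{eq:s}, a circuit on $n$ vertices has at least $\beta n-\kappa+1$ edges. The two choices of $\beta$ give the two bounds. For $d=3$ equality holds for $K_5$, and it is preserved by expanding an edge, which adds three vertices and eight edges.
\end{proof}

\subsection{The constant $8/3$}

\begin{proposition}\label{prop:barrier}
Let $c>8/3$. Suppose that every $K_5$-sparse graph satisfying $i(X)\leq c|X|$ for all vertex sets $X$ is $\cR_3$-independent. Then $\cR_3(G)=\cC(G)$ for every graph $G$.
\end{proposition}

\begin{proof}
Let $B_0$ be a single edge $ab$, and obtain $B_k$ from $B_{k-1}$ by expanding every edge. We claim that, for $X\subseteq V(B_k)$, the quantity $i(X)-\frac83|X\setminus\{a,b\}|$ is at most 1, and is at most 0 unless $X=V(B_k)$. This is clear for $k=0$. For $k\geq1$, the graph $B_k$ consists of nine copies of $B_{k-1}$ placed on the edges of $K_5-ab$. Suppose that $X$ contains $j$ of the three vertices of this $K_5$ other than $a,b$. For $j=0,1,2,3$, the number of copies lying wholly in $X$ is at most $0,2,5,9$ respectively. This number exceeds $8j/3$ only when $X=V(B_k)$, and then by 1. The claim follows by induction.

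Let $G$ be $K_5$-sparse, and obtain $G_k$ by replacing each of its edges with a copy of $B_k$. Put $m_k=|V(B_k)|-2$. A set $X\subseteq V(G_k)$ contains at most $|X|/m_k$ whole copies, so $i(X)\leq(\frac83+\frac1{m_k})|X|\leq c|X|$ for large $k$. By Lemma \ref{lem:expand}, $G_k$ is independent in $\cC$ and hence $K_5$-sparse. So $G_k$ is $\cR_3$-independent, and by Lemma \ref{lem:expand} so is $G$. Together with Lemma \ref{lem:nec}, this proves the proposition.
\end{proof}

\section{Concluding remarks}

Fix $c<8/3$. By Theorem \ref{thm:edges}, every $\cR_3$-circuit in a graph with $i(X)\leq c|X|$ has at most $10/(8-3c)$ vertices. For these graphs, independence is therefore determined by finitely many forbidden subgraphs and can be tested in deterministic polynomial time. In the case $c=5/2$ raised by Monks and Nixon, the forbidden subgraphs have at most 20 vertices.

For $d\geq4$ we do not know whether the coefficient $(d+2)/2$ in Theorem \ref{thm:edges} is best possible. Repeated 2-sums of $K_{d+2}$ give circuits whose average degree tends to $d+3-2/d$, and Theorem \ref{thm:edges} shows that this is the right value when $d=3$. Reaching it in higher dimensions by our method would require information about vertices of degree $d+3$.

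Whiteley's conjecture remains open for graphs of maximum degree 6. Lemma \ref{lem:spaces}(c) is still informative there, since $\dim Z_v\geq2$ whenever $d_H(v)\leq2d$. However, such graphs can have average degree arbitrarily close to 6, which is beyond the reach of Proposition \ref{prop:rank}.

\end{document}
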